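\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\def\eps{\varepsilon}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\DD{\mathbb D}
\def\EE{\mathbb E}
\def\pa{\partial}
\def\vphi{\varphi}
\def\ou{\overline u}
\def\oV{\overline V}
\def\og{\overline\gamma}
\def\En{\mathscr E}
\def\Ps{\mathscr P}
\def\J{\mathscr J}
\def\MA{\operatorname{MA}}
\def\capa{\operatorname{cap}}
\def\qed{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Random Homogenization of an Obstacle Problem\\ for the Complex Monge--Amp\`ere Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We homogenize the obstacle problem for the complex Monge--Amp\`ere operator in a randomly perforated domain of $\CC^n$. The capacities of the holes add up in the limit if the centers are independent, with any law that does not charge pluripolar sets, or if they are small independent perturbations of a lattice. On the lattice itself this is false for $n\geq2$. As a consequence, pluricomplex Green functions with random poles converge almost surely to the solution of the Monge--Amp\`ere equation.
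\end{abstract}

\section{Introduction}

Let $D$ be a smooth, bounded, strictly pseudoconvex domain of $\CC^n$, and let $T_\eps(\omega)\subset D$ be a random union of about $\eps^{-2n}$ very small holes. Given a continuous function $f\geq0$ on $\overline D$, we look for the limit as $\eps\to0$ of
\begin{equation}\label{eq:ue}
u^\eps=\sup\{v \text{ bounded psh}\,;\ \MA(v)\geq f,\ v\leq0\text{ in }D,\ v\leq-1\text{ on }T_\eps\}.
\end{equation}
Here psh stands for plurisubharmonic, and $\MA(v)=(dd^cv)^n$ is the complex Monge--Amp\`ere operator, normalized by $\MA(\log|z|)=\delta_0$. For smooth $v$ it is a constant multiple of $\det(v_{j\overline k})$. The function $u^\eps$ solves $\MA(u^\eps)=f$ outside the holes.

When $n=1$ the operator is $\Delta/2\pi$ and the problem is classical. Cioranescu and Murat \cite{CiMu} showed that periodic holes of critical size create a term of order zero in the limit equation. Independent centers were studied by Papanicolaou and Varadhan \cite{PV}. Caffarelli and Mellet \cite{CM} treated the obstacle problem for holes attached to a lattice, with stationary ergodic capacities. The theory now covers clustering holes \cite{GHV,Sa}, nonlinear and nonlocal energies \cite{SZZ,DFZ}, and classes of fully nonlinear uniformly elliptic equations \cite{CL,LL}. In these works the new term is obtained by adding the contributions of the individual holes, and averaging needs no more than periodicity or ergodicity.

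Our aim is to decide whether this principle survives for the complex Monge--Amp\`ere operator, for which we know of no earlier result in perforated domains. Two things go wrong when $n\geq2$. First, unlike the real Hessian operators \cite{TW}, $\MA$ is not continuous under $L^1$ convergence \cite{Ce83}. Second, a corrector cannot be built one hole at a time. Plurisubharmonicity prevents us from cutting it off near each hole, and distant holes interact through the complex subvarieties that contain them. In algebraic geometry this obstruction is measured by Seshadri constants; see \cite{MP,Ku}.

We show that the principle fails for a lattice, and that a very small amount of independent noise in the positions restores it. The limit equation is then
\begin{equation}\label{eq:hom}
\MA(\ou)=f+(1+\ou)_+^n\,\nu\quad\text{in }D,\qquad \ou=0\quad\text{on }\pa D,
\end{equation}
where $\nu$ is the mean density of capacity. We deduce a law of large numbers for the equation $\MA(G)=\mu$. Poletsky \cite{Po} and Nivoche \cite{Ni} approximated psh functions by multipole Green functions with specially constructed poles, in their solutions of a problem of Zakharyuta. We prove that, for approximation in $L^n$, it is enough to draw the poles independently from the Monge--Amp\`ere measure.

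The proof rests on the fact that the cost of the holes is a psh function of their centers. We build a corrector for a single, very special configuration, and an analytic disc carries the resulting estimate to random configurations.

The results are stated in the next section, and Section \ref{sec:thm} reduces the main theorem to the convergence of the energy. That convergence is proved in Section \ref{sec:lattice} for perturbed lattices and in Section \ref{sec:iid} for independent centers. Section \ref{sec:last} deals with Green functions and with the exact lattice.

\section{Assumptions and Main results}

Throughout, $\eps=N^{-1/(2n)}$ with $N$ an integer tending to infinity. We write $z=(z^1,\dots,z^n)$, $|z|_\infty=\max_j|z^j|$ and $P(x,R)=\{|z-x|_\infty<R\}$. The capacity of $E$ in an open set $U$ is
$$\capa(E,U)=\sup\{\MA(v)(E)\,;\ v\text{ psh in }U,\ 0\leq v\leq1\}.$$
We first describe the size and shape of the holes.
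\medskip

{\bf Assumption 1:} $T_\eps=\bigcup_iS_\eps(x_i,\gamma_i)$, with $\gamma_i\in[0,\og]^n$ for a constant $\og$, and
$$S_\eps(x,\gamma)=\{z\,;\ |z^j-x^j|\leq r_\eps(\gamma^j),\ 1\leq j\leq n\},\qquad r_\eps(a)=\exp(-a^{-1}\eps^{-2}).$$
We set $c(\gamma)=\gamma^1\cdots\gamma^n$, and the hole is absent when $c(\gamma)=0$.
\medskip

This is the critical size. Indeed, for fixed $R$ and uniformly in $\gamma$,
\begin{equation}\label{eq:cap}
\capa(S_\eps(x,\gamma),P(x,R))=\prod_j\frac1{\log(R/r_\eps(\gamma^j))}=(1+o(1))\,\eps^{2n}c(\gamma).
\end{equation}
The positions satisfy one of the next two assumptions.
\medskip

{\bf Assumption 2 (perturbed lattice):} $D'\Subset D$ is open, $|\pa D'|=0$ and $p\geq1$. The holes are indexed by $k\in\ZZ^{2n}\cap\eps^{-1}D'$, and
$$x_k=\eps k+\eps^p\xi_k.$$
The process $(\gamma_k)_{k\in\ZZ^{2n}}$ is stationary ergodic. The $\xi_k$ are uniform in the unit ball, and independent of each other and of $(\gamma_k)$. We set $\nu=\EE[c(\gamma)]\,1_{D'}\,dz$.
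\medskip

{\bf Assumption 3 (independent centers):} The holes are indexed by $1\leq i\leq N$. The sequences $(x_i)$ and $(\gamma_i)$ are i.i.d.\ and independent of each other. The law $\mu$ of $x_i$ has compact support in $D$ and does not charge pluripolar sets. We set $\nu=\EE[c(\gamma)]\,\mu$.
\medskip

In both cases, almost surely,
\begin{equation}\label{eq:nue}
\nu_\eps:=\eps^{2n}\sum_ic(\gamma_i)\,\delta_{x_i}\longrightarrow\nu\quad\text{weakly}.
\end{equation}

Some comments are in order. The exponent $p$ can be arbitrarily large, and $\mu$ can be singular. The condition on $\mu$ cannot be dropped, as we show at the end of Section \ref{sec:iid}. The holes can be exponentially elongated, and only their capacity enters $\nu$. Balls of random radius are covered as well: if $\gamma^1=\dots=\gamma^n$, replacing the polydiscs by their inscribed balls changes $u^\eps$ by $O(\eps^2)$, by the three circles theorem. We do not treat holes of completely arbitrary shape.

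\begin{theorem}\label{thm:1}
Suppose that Assumption 1 holds, together with Assumption 2 or 3. Then almost surely, for every continuous $f\geq0$,
$$u^\eps\to\ou\ \text{ in }L^q(D)\text{ for all }q<\infty,\qquad \MA(u^\eps)\to\MA(\ou)\ \text{ weakly},$$
where $\ou$ is the unique bounded psh solution of \eqref{eq:hom}.
\end{theorem}

For $f=0$, $u^\eps$ is the relative extremal function of $T_\eps$, and the theorem gives $\capa(T_\eps,D)\to\int(1+\ou)^n\,d\nu$.

The second result concerns the Green function with poles $x_1,\dots,x_N$:
$$G_N=\sup\{v\text{ psh in }D\,;\ v\leq0,\ v\leq N^{-1/n}\log|z-x_i|+O(1)\text{ near each }x_i\}.$$
For distinct poles, $G_N$ vanishes on $\pa D$ and $\MA(G_N)=\frac1N\sum\delta_{x_i}$ \cite{De,Le}. Let $\mathcal F$ be Cegrell's class \cite{Ce04}, made of the decreasing limits of bounded psh functions with zero boundary values and uniformly bounded total masses.

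\begin{theorem}\label{thm:2}
Let $\mu$ be a probability measure with compact support in $D$ which does not charge pluripolar sets, and let $x_1,x_2,\dots$ be independent with law $\mu$. Then, almost surely, $G_N$ converges in $L^n(D)$ to the unique solution $G\in\mathcal F$ of $\MA(G)=\mu$.
\end{theorem}

The third result shows that stationarity and ergodicity alone are not enough.

\begin{theorem}\label{thm:3}
Let $n\geq2$, $D=B_1$, $f=0$, and take the holes $S_\eps(\eps k,(a,\dots,a))$ for $k\in\ZZ^{2n}\cap\eps^{-1}B_R$. If $R<1$ is close to $1$ and $a>0$ is small, then no subsequence of $u^\eps$ converges in $L^1$ to the solution of \eqref{eq:hom} with $\nu=a^n1_{B_R}\,dz$.
\end{theorem}

The key to Theorem \ref{thm:1} is an energy. Fix a smooth strictly psh defining function $\varrho$ of $D$ with $\MA(\varrho)\geq1$, and set
$$\Ps_A=\{v\text{ psh}\,;\ A\varrho\leq v\leq0\},\qquad \Ps=\bigcup_{A>0}\Ps_A,\qquad \En(v)=\frac1{n+1}\int_Dv\,\MA(v).$$
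For a finite union $T$ of closed polydiscs in $D$, we define
$$V(T)=\sup\Big\{\En(v)-\int vf\,;\ v\in\Ps,\ v\leq-1\text{ on }T\Big\}.$$
The limit energy is
$$\oV(\nu)=\sup_{v\in\Ps}\J(v),\qquad \J(v)=\En(v)-\int vf-\frac1{n+1}\int(1+v)_+^{n+1}\,d\nu.$$

\begin{proposition}\label{prop:1}
Under the assumptions of Theorem \ref{thm:1}, for each continuous $f\geq0$, we have $V(T_\eps)\to\oV(\nu)$ almost surely.
\end{proposition}

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm}

We use freely the theory of Bedford and Taylor \cite{BT76,BT82,GZ}. This includes the comparison principle, the convergence theorems for monotone sequences, and the inequalities $\MA(v+w)\geq\MA(v)+\MA(w)$ and
\begin{equation}\label{eq:max}
\MA(\max(v,w))\geq1_{\{v\geq w\}}\MA(v)+1_{\{v<w\}}\MA(w).
\end{equation}
Each $\Ps_A$ is compact in $L^1(D)$. We also need the following published results.

\begin{itemize}
\item[(a)] For $v,w\in\Ps$, integration by parts gives (see \cite{Ce04,Ra})
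\begin{align}
\En(v)-\En(w)&=\frac1{n+1}\sum_{j=0}^n\int(v-w)\,(dd^cv)^j\wedge(dd^cw)^{n-j}\label{eq:diff}\\
&\leq\int(v-w)\,\MA(w).\label{eq:conc}
\end{align}
The masses of the measures in \eqref{eq:diff} are bounded on $\Ps_A$. So $\En$ is nondecreasing, and it is Lipschitz on $\Ps_A$ for the uniform norm.
\item[(b)] Every $v\in\Ps$ is a decreasing limit of functions of $\Ps\cap C(\overline D)$ \cite{Ce04}.
\item[(c)] The solution of $\MA(\vphi)=F$, $\vphi|_{\pa D}=0$, is continuous on $\overline D$ if $F\geq0$ is bounded \cite{Ko}. It is smooth and strictly psh if $F$ is smooth and positive on $\overline D$ \cite{CKNS}.
\item[(d)] If $\nu$ is finite and does not charge pluripolar sets, the equation in \eqref{eq:hom} has a solution $\ou\in\mathcal F$ \cite{CK}. If $v,w\in\mathcal F$, $\MA(v)$ does not charge pluripolar sets and $\MA(w)\geq\MA(v)$, then $w\leq v$ \cite{Ce04}.
\end{itemize}

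From now on, all the holes and the support of $\nu$ lie in a fixed compact set $K\subset D$. We fix $A$ such that $A\varrho\leq-1$ on $K$ and $\MA(A\varrho)\geq f$.

\medskip
{\bf The limit problem.} If $w\in\Ps$ and $\MA(w)\geq f+(1+w)_+^n\nu$, then \eqref{eq:max} gives $\MA(\max(\ou,w))\geq\MA(\ou)$, and therefore $w\leq\ou$. It follows that $\ou\in\Ps_A$ and that $\ou$ is unique. Adding a multiple of $\varrho$ to a solution, we also find
\begin{equation}\label{eq:stab}
\|\ou_f-\ou_{f'}\|_\infty\leq C\|f-f'\|_\infty^{1/n},
\end{equation}
where the index records the right hand side. By \eqref{eq:conc} and the convexity of $(1+t)_+^{n+1}$, the function $\ou$ maximizes $\J$. Using the equation, we get
\begin{equation}\label{eq:oV}
\oV(\nu)=-\frac n{n+1}\int\ou f-\frac1{n+1}\int(1+\ou)_+^n\,d\nu.
\end{equation}
Since $(1+v)_+^{n+1}$ is psh for $v\in\Ps$, the definition of $\oV$ also gives
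\begin{equation}\label{eq:oVlip}
|\oV(\nu)-\oV(\nu')|\leq\sup\Big\{\Big|\int v\,d(\nu-\nu')\Big|\,;\ v\text{ psh in }D,\ 0\leq v\leq1\Big\}.
\end{equation}

{\bf The obstacle problem.} The next lemma is standard, and its proof is recalled in the appendix.

\begin{lemma}\label{lem:env}
Let $v\in\Ps\cap C(\overline D)$ and $\tau\leq0$. Let $O=\min(v,\tau)$ on $T$ and $O=v$ elsewhere. There is a largest $w\in\Ps$ such that $w\leq O$ and $\MA(w)\geq f$. It satisfies $\MA(w)=f$ on $\{w<O\}$.
\end{lemma}

For $v=0$ and $\tau=-1$ we denote this function by $u_T$. Then $u_T\in\Ps_A$ and $u^\eps=u_{T_\eps}$. The measure $m_T=\MA(u_T)-f$ is nonnegative and is carried by $T\cap\{u_T=-1\}$. By \eqref{eq:conc}, $u_T$ attains the supremum in $V(T)$, and so
\begin{equation}\label{eq:V}
V(T)=-\frac n{n+1}\int u_Tf-\frac1{n+1}\,m_T(D).
\end{equation}

Let $S=S_\eps(x,\gamma)$, and let $w\leq b$ be a bounded psh function in $P(x,R)$. Applying \eqref{eq:max} to $\max(w,\tau)$, we obtain
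\begin{equation}\label{eq:mass}
\MA(w)(S\cap\{w\geq\tau\})\leq(b-\tau)_+^n\capa(S,P(x,R)).
\end{equation}
Together with \eqref{eq:conc} and \eqref{eq:cap}, this bounds the effect of one hole:
\begin{equation}\label{eq:one}
0\leq V(T)-V(T\cup S)\leq\int(u_T+1)\,dm_{T\cup S}\leq m_{T\cup S}(S)\leq\frac CN.
\end{equation}

{\bf Proof of Theorem \ref{thm:1}:} We write $V_f$ and $\oV_f$ to show the dependence on $f$. Both are locally Lipschitz in $f$ for the uniform norm, uniformly in $\eps$. So, almost surely, \eqref{eq:nue} holds and Proposition \ref{prop:1} holds for all $f$ at once. We fix such a realization.

Assume first that $f>0$ on $\overline D$. For $\phi\in C(\overline D)$ and small $t$ of either sign,
$$V_{f+t\phi}(T_\eps)\geq V_f(T_\eps)-t\int u^\eps\phi,\qquad \oV_{f+t\phi}(\nu)\leq\oV_f(\nu)-t\int\ou_{f+t\phi}\,\phi.$$
Hence $\liminf t\int u^\eps\phi\geq t\int\ou_{f+t\phi}\,\phi$. Letting $t\to0^\pm$ and using \eqref{eq:stab}, we get $\int u^\eps\phi\to\int\ou\phi$. Since $\Ps_A$ is compact in $L^1$ and bounded in $L^\infty$, the convergence holds in every $L^q$. The case $f\geq0$ follows from \eqref{eq:stab} and from the inequalities $u^\eps_f+t^{1/n}\varrho\leq u^\eps_{f+t}\leq u^\eps_f$ for $t>0$.

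Now let $m$ be a weak limit of $m_{T_\eps}$, and let $v\geq\ou$ be continuous. By Hartogs' lemma, $u^\eps\leq v+o(1)$ on compact sets. We apply \eqref{eq:mass} to each hole, and let $\eps\to0$ and then $R\to0$. This gives $m\leq(1+v)_+^n\nu$, and so $m\leq(1+\ou)_+^n\nu$. By \eqref{eq:oV} and \eqref{eq:V}, these two measures have the same total mass. They are therefore equal. \qed

\section{Proof of Proposition \ref{prop:1}: Perturbed lattice}\label{sec:lattice}

\subsection{The lower bound}

The holes never cost more than the sum of their capacities. No randomness is needed for this.

\begin{lemma}\label{lem:lower}
For any sequence of configurations in $K$ satisfying \eqref{eq:nue}, we have $\liminf V(T_\eps)\geq\oV(\nu)$.
\end{lemma}

{\bf Proof:} Fix $v\in\Ps\cap C(\overline D)$ and a small $R$, and let $v_R(x)=\sup_{P(x,R)}v$. For $-1\leq\tau\leq0$, let $w_\tau$ be the function of Lemma \ref{lem:env} for $T_\eps$, with right hand side $0$. Thus $w_0=v$.

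Let $\tau<\tau'$. The measure $\MA(w_\tau)$ is carried by two sets. On the first, $\{w_\tau=v\}$, we have $w_{\tau'}=w_\tau$. On the second, $T_\eps\cap\{w_\tau=\tau\}$, we have $w_{\tau'}-w_\tau\leq\tau'-\tau$. So \eqref{eq:conc}, \eqref{eq:mass} and \eqref{eq:cap} give
$$\En(w_{\tau'})-\En(w_\tau)\leq(1+o(1))(\tau'-\tau)\int(v_R-\tau)_+^n\,d\nu_\eps.$$
Summing over finer and finer partitions of $[-1,0]$, we get
$$\En(w_{-1})\geq\En(v)-\frac{1+o(1)}{n+1}\int(1+v_R)_+^{n+1}\,d\nu_\eps.$$
The function $w_{-1}$ is admissible for $V(T_\eps)$, and $w_{-1}\leq v$. Letting $\eps\to0$ and then $R\to0$, we find $\liminf V(T_\eps)\geq\J(v)$. Finally we let $v$ decrease to $\ou$, using (b) and the monotonicity of $\En$. \qed

\subsection{Moving the holes}

In this subsection the radii of the holes are fixed, and $T(x)$ is their union when the centers are $x=(x_i)$. We denote by $\DD$ the unit disc.

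\begin{lemma}\label{lem:psh}
The function $x\mapsto V(T(x))$ is continuous. If $t\map\!\!\,x(t)$ is holomorphic in $\DD$ and continuous in $\overline\DD$, and the holes stay in $K$, then
$$V(T(x(0)))\geq\frac1{2\pi}\int_0^{2\pi}V(T(x(e^{i\theta})))\,d\theta.$$
In particular, $-V$ is a psh function of the centers.
\end{lemma}

In one variable this is in the spirit of Yamaguchi's theorem on the subharmonicity of capacity \cite{Ya}. The proof uses the fact that $\En$ is harmonic along solutions of the homogeneous Monge--Amp\`ere equation in one more variable. That fact comes from K\"ahler geometry \cite{Se,Do,BBGZ}, and we reprove it below.
\medskip

{\bf Proof:}
{\it Step 1: Continuity.} The maximum of a psh function on a polydisc is convex in the logarithms of the radii. So if $x'$ is close to $x$, then $\lambda u_{T(x)}\leq-1$ on $T(x')$ for some $\lambda>1$ close to $1$, and thus $\lambda u_{T(x)}\leq u_{T(x')}$. Exchanging $x$ and $x'$, we see that $u_{T(x)}$ is continuous in $x$ for the uniform norm. By (a), $V(T(x))$ is continuous.

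\medskip
{\it Step 2: Interpolation.} Fix $\delta>0$, let $W=A\varrho$, and for $|t|=1$ set
$$\psi_t=\max(u_{T(x(t))}-\delta,\,W).$$
Then $\psi_t$ is admissible for $T(x(t))$ and is within $\delta$ of $u_{T(x(t))}$. It equals $W$ on the neighborhood $\{W\geq-\delta\}$ of $\pa D$.

Let $U(t,z)=U_t(z)$ be the upper envelope of the nonpositive psh functions on $\DD\times D$ whose upper limit as $t\to t_0\in\pa\DD$ is at most $\psi_{t_0}(z)$ for each $z$. It lies between $W(z)$ and the Poisson integral in $t$ of $\psi_t(z)$, which is upper semicontinuous. So $U$ belongs to the family that defines it, and $U=W$ near $\DD\times\pa D$. By balayage, $(dd^cU)^{n+1}=0$.

For each $\delta'>0$, the function $\psi_{t_0}(z)-\delta'-C(1-\operatorname{Re}t\overline t_0)$ belongs to the family if $C$ is large. Hence $U_t\to\psi_{t_0}$ uniformly as $t\to t_0$. If $\phi$ is an automorphism of $\DD$, then $U(\phi(t),z)$ is the envelope for the data $\psi_{\phi(t)}$. It follows that $t\mapsto U_t$ is continuous on $\overline\DD$ for the uniform norm.

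\medskip
{\it Step 3: The energy is harmonic.} On $\DD\times D$, consider the current
$$\Sigma=(U-W)\sum_{j=0}^n(dd^cU)^j\wedge(dd^cW)^{n-j}.$$
It vanishes near $\DD\times\pa D$, and $dd^c\Sigma=(dd^cU)^{n+1}-(dd^cW)^{n+1}=0$. So for $\chi\in C_c^\infty(\DD)$, formula \eqref{eq:diff} gives
$$0=\int\Sigma\wedge dd^c\chi=(n+1)\int_\DD\big(\En(U_t)-\En(W)\big)\,dd^c\chi.$$
The slicing used here is Fubini's theorem when $U$ is smooth. In general, we insert a cut-off in $z$ and approximate $U$ by a decreasing sequence of smooth psh functions. The integrals converge on $\DD\times D$ and on each slice, and the Chern--Levine--Nirenberg inequality bounds them uniformly on the slices. Thus $t\mapsto\En(U_t)$ is harmonic.

\medskip
{\it Step 4.} Let $\zeta$ belong to the $i$-th hole, translated to the origin. The function $t\mapsto U(t,x_i(t)+\zeta)$ is subharmonic, and its upper limits on $\pa\DD$ are at most $-1$. Hence $U_0\leq-1$ on $T(x(0))$. Since $t\mapsto\int U_tf$ is subharmonic too,
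\begin{align*}
V(T(x(0)))\geq\En(U_0)-\int U_0f&\geq\frac1{2\pi}\int_0^{2\pi}\Big(\En(\psi_{e^{i\theta}})-\int\psi_{e^{i\theta}}f\Big)\,d\theta\\
&\geq\frac1{2\pi}\int_0^{2\pi}V(T(x(e^{i\theta})))\,d\theta-C\delta.
\end{align*}
It remains to let $\delta\to0$. \qed

\subsection{A corrector for one configuration}

Let $s=\eps^{1/2}$. The letter $Q$ denotes the cubes of a partition of $\CC^n$ into half-open cubes of side $s$. We now show that the lower bound is attained if we are free to place the holes inside each cube.

\begin{lemma}\label{lem:good}
Let $\gamma_1,\dots,\gamma_m\in(0,\og]^n$. Let $\rho_1,\dots,\rho_m$ be nonnegative continuous functions supported in the interior of $K$, and set $\nu=\sum_lc(\gamma_l)\rho_l$. For every $\delta>0$ there are unions of holes $T^0_\eps$ with the following two properties. Each $Q$ contains the centers of at most $N\int_Q\rho_l$ holes of type $\gamma_l$, and
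$$\limsup_{\eps\to0}V(T^0_\eps)\leq\oV(\nu)+\delta.$$
\end{lemma}

The construction combines two devices known from the study of Seshadri constants \cite{MP,Ku}. The mass of a ball can be concentrated in one logarithmic pole, and a pole can be split along a complete intersection.
\medskip

{\bf Proof:} It is enough to obtain an error $C\delta$, with $C$ independent of $\delta$. Constants that depend on $\delta$ are marked with an index, and $o(1)$ refers to $\eps\to0$ with $\delta$ fixed.

By (c), $\ou$ and $h=(1+\ou)_+$ are continuous. Choose a smooth $F$ with
$$0<F-f-h^n\nu\leq\delta^n\quad\text{on }\overline D.$$
Let $\vphi$ be the smooth solution of $\MA(\vphi)=F$, $\vphi|_{\pa D}=0$. By comparison, $\ou+\delta\varrho\leq\vphi\leq\ou$.

\medskip
{\it Step 1: Packing.} Consider a cube with $\int_Qh^n\nu>0$, and let $h_Q=\sup_Qh$. We cut $Q$ into parallel slabs $Q_0,\dots,Q_m$ such that
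\begin{equation}\label{eq:slab}
\int_{Q_l}F=c(\gamma_l)\int_Qh^n\rho_l\qquad\text{for }l\geq1.
\end{equation}
For the other cubes, we set $Q_0=Q\cap D$.

Let $L=L_Q$ be a complex linear map such that $dd^c|Lz|^2$ equals $dd^c\vphi$ at the center of $Q$. Then $\|L\|+\|L^{-1}\|\leq C_\delta$, and $\vphi-(1-\delta)|Lz|^2$ is psh in $Q$ for small $\eps$.

In the interior of each $Q_l$, $l\geq1$, we choose disjoint closed ellipsoids
$$E=\{|L(z-z_E)|\leq R_E\},\qquad c_\delta s\leq R_E\leq C_\delta s,$$
which cover $Q_l$ up to a volume $\delta s^{2n}$. To do so, we fill most of the unit cube with finitely many disjoint balls, by Vitali's theorem. We then reproduce this pattern in each cube of a fine grid contained in $L(Q_l)$. With $\Gamma_E=2R_E^2$, we have
\begin{equation}\label{eq:Gamma}
\Gamma_E^n=\int_E\MA(|Lz|^2)=(1+o(1))\int_EF.
\end{equation}

{\it Step 2: The holes.} Fix $E\subset Q_l$. We take $z_E$ as the origin and drop the index $E$. Set
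$$\Lambda=\frac{h_Q+\delta}\Gamma,\qquad M_j=\Big\lceil\frac1{\Lambda\gamma_l^j\eps^2}\Big\rceil,\qquad p_j(z)=(z^j/\eps)^{M_j}-1.$$
Since $\Gamma\geq c_\delta\eps$, the integers $M_j$ tend to infinity uniformly. We put a hole of type $\gamma_l$ at each of the $M_1\cdots M_n$ common zeros of the $p_j$, and we call $T^0_\eps$ the union of all these holes. By \eqref{eq:slab} and \eqref{eq:Gamma}, the number of holes in $Q_l$ is
$$(1+o(1))\sum_{E\subset Q_l}\frac{N\,\Gamma_E^n}{c(\gamma_l)(h_Q+\delta)^n}\leq(1+o(1))\Big(\frac{h_Q}{h_Q+\delta}\Big)^nN\int_Q\rho_l.$$
Since $h_Q\leq1$, this is at most $N\int_Q\rho_l$ for small $\eps$.

Now consider the psh function
$$\Theta=\max\Big(-\Lambda,\ \max_j\frac1{M_j}\log|p_j|\Big).$$
For $|z|_\infty\geq2\eps$, we have $\Theta=\log(|z|_\infty/\eps)+O(1)$. Near each common zero, the $p_j$ are holomorphic coordinates, and $\MA(\Theta)$ gives the mass $(M_1\cdots M_n)^{-1}$ to the torus $\{|p_j|=e^{-M_j\Lambda}\text{ for all }j\}$. This torus lies in the hole, because $e^{-M_j\Lambda}\leq r_\eps(\gamma_l^j)$ and $\eps$ is small. So the holes of $E$ carry a mass at least $1$ for $\MA(\Theta)$.

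\medskip
{\it Step 3: The corrector.} Let $\Phi_0=R^2+\Gamma\log(|Lz|/R)$ in $E$ and $\Phi_0=|Lz|^2$ outside $E$. This is a convex increasing function of $\log|Lz|$, so it is psh. Let
$$\Phi_1=(1-\delta)\Gamma\,\Theta-(1-\delta/2)\Gamma\log(R/\eps).$$
On $E\cap\{|z|_\infty\geq2\eps\}$, we have
$$\Gamma^{-1}(\Phi_1-\Phi_0)=\frac\delta2\log\frac R\eps-\delta\log\frac{|z|_\infty}\eps+O_\delta(1).$$
Since $R/\eps\to\infty$, this is positive where $|z|_\infty=2\eps$ and negative on $\pa E$. We can therefore define a psh function $\Phi$, equal to $\Phi_1$ in $\{|z|_\infty\leq2\eps\}$, to $\max(\Phi_0,\Phi_1)$ in the rest of $E$, and to $\Phi_0$ outside $E$. The corrector is
$$w=\vphi+(1-\delta)(\Phi-|Lz|^2)\quad\text{in each }E,\qquad w=\vphi\quad\text{outside }\mathbf E:=\bigcup E.$$
It is psh, because $\vphi-(1-\delta)|Lz|^2$ is, and it belongs to $\Ps$. We record three properties.

First, $\MA(w)=F$ outside $\mathbf E$, and $\MA(w)(E)=\int_EF$ by Stokes' theorem.

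Second, by Step 2,
$$\MA(w)(E\cap T^0_\eps)\geq(1-\delta)^{2n}\,\Gamma_E^n.$$

Third, in $E$ we have $\Phi\geq\Phi_1\geq-\Gamma\Lambda-\Gamma\log(R/\eps)=-h_Q-\delta-o(1)$. Since $h_Q=1+\sup_Q\ou$, it follows that
$$w\geq-1-C\delta-o(1)\quad\text{on }\mathbf E.$$

{\it Step 4: The energy.} Let $\mathfrak m=\int h^n\,d\nu$. By Step 1, $\int_{\mathbf E}F=\mathfrak m+O(\delta)$.

By \eqref{eq:slab}, the bounded function $F1_{\cup Q_0}-(F-h^n\nu)$ has zero mean on each $Q\cap D$. It therefore tends to $0$ weakly-$*$ in $L^\infty$, and so uniformly against the compact subset $\Ps_{A+1}$ of $L^1$. Hence, uniformly for $v\in\Ps_{A+1}$,
\begin{equation}\label{eq:rest}
\int_{D\setminus\mathbf E}vF=\int vf+O(\delta)+o(1).
\end{equation}

Let $v=u_{T^0_\eps}$. By \eqref{eq:conc},
$$V(T^0_\eps)\leq-\frac n{n+1}\int w\,\MA(w)+\int v\,\MA(w)-\int vf.$$
The first and third properties of $w$, with \eqref{eq:rest} applied to $\vphi$, give
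$$-\int w\,\MA(w)\leq\mathfrak m-\int\ou f+C\delta+o(1).$$
We have $v\leq-1$ on $T^0_\eps$ and $v\leq0$ everywhere. So the second property, \eqref{eq:Gamma} and \eqref{eq:rest} give
$$\int v\,\MA(w)-\int vf\leq-\mathfrak m+C\delta+o(1).$$
Comparing with \eqref{eq:oV}, we conclude that $V(T^0_\eps)\leq\oV(\nu)+C\delta+o(1)$. \qed

\subsection{Proof of Proposition \ref{prop:1}}

We first prove a statement about arbitrary equidistributed configurations.

\begin{lemma}\label{lem:shake}
For each $\eps$, let $(y_i,\gamma_i)$ be a deterministic family of at most $CN$ pairs in $K'\times[0,\og]^n$, where $K'$ is a compact subset of the interior of $K$. Let $\Pi$ be a finite measure on $K'\times[0,\og]^n$ whose first marginal is absolutely continuous. Assume that for every half-open box $J$ with rational vertices,
\begin{equation}\label{eq:equi}
\sum_Q\Big|\frac1N\#\{i\,;\ y_i\in Q,\ \gamma_i\in J\}-\Pi(Q\times J)\Big|\longrightarrow0.
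\end{equation}
Let $\nu=\int c(\gamma)\,\Pi(\cdot,d\gamma)$ and $p\geq1$, and let the $\xi_i$ be independent and uniform in the unit ball. Then
$$\EE\,V(T(y+\eps^p\xi))\longrightarrow\oV(\nu).$$
\end{lemma}

{\bf Proof:} By \eqref{eq:equi}, any configuration whose centers are uniformly within $o(1)$ of the $y_i$ satisfies \eqref{eq:nue}. Lemma \ref{lem:lower} then gives
\begin{equation}\label{eq:unif}
V(T(x))\geq\oV(\nu)-o(1)\quad\text{uniformly for }\max_i|x_i-y_i|\leq s^{1/4}.
\end{equation}
So only the upper bound has to be proved.

\medskip
{\it Step 1: A good configuration close to $y$.} Fix a small rational $\delta>0$. Cover $[0,\og]^n$ by the boxes $J_l$ of the grid of mesh $\delta$, and let $\gamma_l$ be the lower corner of $J_l$. We discard the boxes with $c(\gamma_l)=0$. Choose continuous functions $\rho_l\geq0$, supported in the interior of $K$, that approximate the densities of $\Pi(\cdot\times J_l)$ with total error at most $\delta$ in $L^1$. Then $\sum c(\gamma_l)\rho_l$ is within $C\delta$ of $\nu$ in total variation. By Lemma \ref{lem:good} and \eqref{eq:oVlip}, we obtain sets $T^0_\eps$ with $V(T^0_\eps)\leq\oV(\nu)+C\delta+o(1)$.

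By \eqref{eq:equi}, all but $(\delta+o(1))N$ holes of $T^0_\eps$ can be matched with distinct indices $i$, in such a way that a hole of type $\gamma_l$ centered in $Q$ is matched with an index satisfying $y_i\in Q$ and $\gamma_i\in J_l$. Let $x^0_i$ be the center of the hole matched with $i$, or $x^0_i=y_i$ if there is none. Then $|x^0_i-y_i|\leq Cs$, and $T(x^0)$ contains all the matched holes. By \eqref{eq:one},
\begin{equation}\label{eq:x0}
V(T(x^0))\leq\oV(\nu)+C\delta+o(1).
\end{equation}

{\it Step 2: An analytic disc.} For $0<\lambda<1$, the function $\beta(t)=\lambda t/(1-\lambda t)$ satisfies $\beta(0)=0$ and $\operatorname{Re}\beta\geq-1/2$ on $\overline\DD$. We choose $\lambda$ so close to $1$ that $\operatorname{Re}\beta\geq2p$ on an arc $I$ of $\pa\DD$. The normalized length $\theta>0$ of this arc depends only on $p$. Set
$$x_i(t)=y_i+s^{\beta(t)}(x^0_i-y_i)+t\,\eps^p\xi_i.$$
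Then $x(0)=x^0$, and $|x_i(t)-y_i|\leq Cs^{1/2}$ on $\overline\DD$. So \eqref{eq:unif} applies for every $t$.

For $t\in I$, we have $|s^{\beta(t)}|\leq\eps^p$. The points $x_i(t)$ are then independent, and each is uniform in a ball of radius $\eps^p$ whose center is within $Cs\,\eps^p$ of $y_i$. We can couple them with the points $y_i+\eps^p\xi_i$ so that each pair differs with probability at most $Cs$. By \eqref{eq:one},
$$\EE\,V(T(x(t)))=\EE\,V(T(y+\eps^p\xi))+O(s)\qquad\text{for }t\in I.$$
We now apply Lemma \ref{lem:psh} for each $\xi$ and take the expectation. With \eqref{eq:x0}, we get
$$\oV(\nu)+C\delta+o(1)\geq\theta\,\EE\,V(T(y+\eps^p\xi))+(1-\theta)\,\oV(\nu).$$
Since $\theta$ does not depend on $\delta$, the lemma follows. \qed

We can now prove Proposition \ref{prop:1} under Assumption 2. We take $y_k=\eps k$, and we let $\Pi$ be the product of $1_{D'}\,dz$ and the law of $\gamma_0$. Let us check that \eqref{eq:equi} holds almost surely.

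Let $a_\ell(k)$ be the average of $1_J(\gamma_{k'})-\mathbb P(\gamma_0\in J)$ over $k'\in k+[0,\ell)^{2n}$. The cubes that meet $\pa D'$ contribute $o(1)$ to the sum in \eqref{eq:equi}. Since $s/\eps\to\infty$, for fixed $\ell$ the other cubes contribute at most
$$\frac1N\sum_{k\in\eps^{-1}D}|a_\ell(k)|+o(1).$$
By the ergodic theorem, the upper limit of this quantity is almost surely at most $C\,\EE|a_\ell(0)|$, which tends to $0$ as $\ell\to\infty$.

We now condition on $(\gamma_k)$. By Lemma \ref{lem:shake}, the conditional expectation of $V(T_\eps)$ tends to $\oV(\nu)$. By \eqref{eq:one}, changing one of the $O(N)$ independent variables $\xi_k$ changes $V(T_\eps)$ by at most $C/N$. So McDiarmid's inequality \cite{Mc} gives, conditionally on $(\gamma_k)$,
\begin{equation}\label{eq:mcd}
\mathbb P\big(|V(T_\eps)-\EE V(T_\eps)|>t\big)\leq2e^{-cNt^2}.
\end{equation}
The Borel--Cantelli lemma completes the proof. \qed

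\section{Proof of Proposition \ref{prop:1}: Independent centers}\label{sec:iid}

Under Assumption 3, inequality \eqref{eq:mcd} holds without conditioning. It is therefore enough to show that $\EE V(T_\eps)\to\oV(\nu)$. The hypothesis on $\mu$ enters through the next lemma, whose proof follows an argument of Cegrell \cite{Ce98}. Let $D_1$ be a domain with $\operatorname{supp}\mu\subset D_1\Subset D$, and take for $K$ a compact neighborhood of $\overline D_1$. Let $\mu_\sigma$ be the convolution of $\mu$ with the uniform law on the ball $B_\sigma$.

\begin{lemma}\label{lem:dini}
Let $\mathscr B$ be the set of psh functions on $D_1$ with values in $[0,1]$. Then
$$d(\sigma):=\sup_{v\in\mathscr B}\Big|\int v\,d(\mu_\sigma-\mu)\Big|\longrightarrow0\qquad\text{as }\sigma\to0.$$
\end{lemma}

{\bf Proof:} The set $\mathscr B$ is compact in $L^1(D_1)$. The continuous functions $v\mapsto\int v\,d\mu_\sigma$ decrease to $v\mapsto\int v\,d\mu$ as $\sigma\downarrow0$. By Dini's theorem, we only need to show that this limit is continuous.

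Let $v_j\to v$ in $\mathscr B$, and pass to a subsequence that converges weakly in $L^2(\mu)$ to some $\tilde v$. By Mazur's lemma, there are convex combinations $\tilde v_j$ of $v_j,v_{j+1},\dots$ that converge to $\tilde v$ $\mu$-almost everywhere. They still converge to $v$ in $L^1(D_1)$, so $\limsup\tilde v_j=v$ outside a pluripolar set \cite{BT82}. Hence $\tilde v=v$ $\mu$-almost everywhere, and $\int v_j\,d\mu\to\int v\,d\mu$. \qed

We now prove the convergence of the expectation in two steps.

\begin{enumerate}
\item Assume that $\mu$ is absolutely continuous, and let $\Pi$ be the law of $(x_1,\gamma_1)$. For $y_i=x_i$, the expectation of the sum in \eqref{eq:equi} is at most
$$\sum_Q(\mu(Q)/N)^{1/2}\leq Cs^{-n}\eps^n\longrightarrow0.$$
Changing one pair changes this sum by at most $2/N$, so McDiarmid's inequality shows that \eqref{eq:equi} holds almost surely. The values of $V$ are uniformly bounded, because $A\varrho$ is admissible. Lemma \ref{lem:shake} with $p=1$ therefore gives
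$$\EE\,V(T(x+\eps\xi))\longrightarrow\oV(\nu).$$
The law of $x_i+\eps\xi_i$ tends to $\mu$ in total variation. By coupling and \eqref{eq:one}, $\EE\,V(T(x))$ has the same limit.

\item Now let $\mu$ be general. As in Lindeberg's method, we replace the law of the centers by $\mu_\sigma$, one center at a time. When all the other variables are fixed, $x_i\mapsto-V$ is psh in $D_1$ by Lemma \ref{lem:psh}, and its oscillation is at most $C/N$ by \eqref{eq:one}. Each replacement thus changes the expectation by at most $Cd(\sigma)/N$, and all of them together by at most $Cd(\sigma)$. By \eqref{eq:oVlip}, the value of $\oV$ also changes by at most $Cd(\sigma)$. The first step applies to $\mu_\sigma$, so
$$\limsup_{\eps\to0}|\EE V(T_\eps)-\oV(\nu)|\leq Cd(\sigma).$$
We conclude with Lemma \ref{lem:dini}. \qed
\end{enumerate}

Finally, suppose instead that $\mu$ is carried by a pluripolar set. Choose a compact pluripolar set of measure at least $1-\delta$, and a neighborhood of it with capacity at most $\delta$. Almost surely, all but $(\delta+o(1))N$ holes lie in this neighborhood. By subadditivity, $\limsup\capa(T_\eps,D)\leq C\delta$. So $\capa(T_\eps,D)\to0$, and the holes leave no trace in the limit.

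\section{Proof of Theorems \ref{thm:2} and \ref{thm:3}}\label{sec:last}

{\bf Proof of Theorem \ref{thm:2}:} We use an inequality of Xing \cite[Lemma 1]{Xi}. Let $\chi=1-|z|^2/R_1^2$, where $D\subset B_{R_1}$. If $v<w$ are bounded psh functions in $D$ with zero boundary values and finite masses, then
\begin{equation}\label{eq:xing}
\int_D(w-v)^n\leq C\int_D\chi\,\big(\MA(v)-\MA(w)\big).
\end{equation}

For an integer $M\geq1$, we apply Theorem \ref{thm:1} with $f=0$ and $\gamma_i=(1/M,\dots,1/M)$. Let $u_{N,M}=Mu^\eps$ and $u_M=M\ou$. Almost surely, for all $M$, we have $u_{N,M}\to u_M$ in $L^n$ and
$$\MA(u_{N,M})\longrightarrow\MA(u_M)=(1+u_M/M)_+^n\,\mu.$$
For $M'>M$, the function $u_{M'}$ is a subsolution of the equation for $u_M$. So $u_M$ decreases with $M$. The masses are at most $1$, and \eqref{eq:xing} with $w=0$ bounds $u_M$ in $L^n$. Hence $u_M$ converges in $L^n$ to some $G\in\mathcal F$. Since $G>-\infty$ outside a pluripolar set, $u_M/M\to0$ $\mu$-almost everywhere. The operator $\MA$ is continuous along decreasing sequences in $\mathcal F$ \cite{Ce04}, so $\MA(G)=\mu$. Uniqueness follows from (d).

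The poles are almost surely distinct. Fix $R>0$ with $P(x,R)\subset D$ for all $x\in\operatorname{supp}\mu$. By convexity, $G_N\leq\eps^2\log(|z-x_i|_\infty/R)$ in $P(x_i,R)$. Thus $G_N\leq-M+o(1)$ on the holes, and there are numbers $\lambda_N\to1$ such that $\lambda_NG_N<u_{N,M}$ in $D$. We apply \eqref{eq:xing} to $v=\max(\lambda_NG_N,-k)$ and $w=u_{N,M}\geq-M$, and we let $k\to\infty$:
$$\int_D(u_{N,M}-\lambda_NG_N)^n\leq C\Big(\frac{\lambda_N^n}N\sum_i\chi(x_i)-\int\chi\,\MA(u_{N,M})\Big).$$
Letting $N\to\infty$, we obtain
$$\limsup_{N\to\infty}\|G_N-u_M\|_{L^n}^n\leq C\int\big(1-(1+u_M/M)_+^n\big)\,d\mu.$$
The right hand side tends to $0$ as $M\to\infty$. \qed

{\bf Proof of Theorem \ref{thm:3}:} Let $c_n=\frac\pi2(n!)^{-1/n}$, so that $\MA(c_n|z|^2)=1$. Since $(n!)^{1/n}<n$ for $n\geq2$, we may assume that
$$(1-c_na)R^2>(n!)^{1/n}/n.$$
From $\MA(\ou)\leq a^n$, we get $\ou\geq c_na(|z|^2-1)\geq-c_na$. So $\MA(\ou)\geq a^n(1-c_na)^n$ in $B_R$, and comparison in $B_R$ gives
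\begin{equation}\label{eq:u0}
\ou(0)\leq-c_na(1-c_na)R^2<-\frac{\pi a}{2n}.
\end{equation}

We now use the fact that the lattice lies on few complex hyperplanes. Let $q\leq0$ be a $\ZZ^2$-periodic function on $\CC$ with $\frac1{2\pi}\Delta q=\sum_{k\in\ZZ^2}\delta_k-1$. Then $q(\zeta)\leq\log|\zeta-k|+C$ for every $k$. For $a'>a$, the function
$$v^\eps(z)=\frac{a'}n\Big(\frac\pi2(|z|^2-1)+\eps^2\sum_{j=1}^nq(z^j/\eps)\Big)$$
is psh and nonpositive in $D$. On the holes, $v^\eps\leq-a'/a+o(1)$. So for small $\eps$, $\max(v^\eps,A\varrho)$ is admissible in \eqref{eq:ue}, and $u^\eps\geq v^\eps$. Letting $\eps\to0$ and then $a'\downarrow a$, we see that every psh limit of $u^\eps$ is at least $\frac{\pi a}{2n}(|z|^2-1)$. By \eqref{eq:u0}, no such limit equals $\ou$. \qed

\appendix
\section{Proof of Lemma \ref{lem:env}}

The family of admissible functions contains $v+A'\varrho$ for large $A'$. By \eqref{eq:max}, it is stable under maxima. Let $w$ be the upper semicontinuous regularization of its supremum. By Choquet's lemma, $w$ is almost everywhere the limit of an increasing sequence of admissible functions, so $\MA(w)\geq f$. Since $v$ is continuous, $w\leq v$. We also have $w\leq\tau$ in the interior of each polydisc of $T$. The maximum of $w$ on a polydisc is continuous in the radii, so $w\leq\tau$ on $T$. Thus $w$ is admissible.

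Suppose that $w(z_0)<O(z_0)$. Since $O$ is lower semicontinuous, there are a ball $B$ centered at $z_0$ and a constant $b$ such that $w<b<O$ on $\overline B$. Take continuous functions on $\pa B$, bounded above by $b$, that decrease to $w$. For each of them, solve $\MA=f$ in $B$ with these boundary values \cite{BT76}. The solutions decrease to a function $\tilde w$ with $w\leq\tilde w\leq b$ and $\MA(\tilde w)=f$ in $B$. Extended by $w$ outside $B$, this function is psh. It is admissible, because $f$ gives no mass to $\pa B$. Hence $\tilde w=w$, and $\MA(w)=f$ in $B$. \qed

\end{document}
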